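\documentclass[12pt]{amsart}

\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\EH}{\mathcal{E}(\mathcal{H})}
\newcommand{\St}{\mathcal{D}(\mathcal{H})}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}

\begin{document}
\title[Stability of the Sequential Product]{Stability of the Sequential Product on Quantum Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gudder and Latr\'{e}moli\`{e}re characterized the sequential product $A^{1/2}BA^{1/2}$ of quantum effects by five conditions. We prove that any product which satisfies four of them within $\eps$, with no continuity or linearity assumed, is within $20\eps$ of the sequential product in every dimension. Exactly one other proper subset of the five conditions characterizes the product. For that subset the optimal error in dimension $n$ has order $\min(1,\sqrt{n\eps})$, and stability fails in infinite dimension.
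\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the sequential product on quantum effects is determined, up to an error proportional to $\eps$, by four conditions which need only hold up to $\eps$. Let $\Hs$ be a complex Hilbert space of dimension at least two. An operator $A$ on $\Hs$ with $0\leq A\leq I$ is a \emph{quantum effect}, and a positive operator $\rho$ of trace one is a \emph{state}. We write $\EH$ and $\St$ for the sets of effects and of states. The \emph{pure states} are the rank-one projections. An effect $A$ describes one outcome of a measurement, which occurs in the state $\rho$ with probability $\Tr(\rho A)$.

\bigskip The \emph{standard sequential product} $A^{\half}BA^{\half}$ describes the outcome $A$ followed by the outcome $B$ \cite{GudderGreechie,GudderNagy}. Gudder and Latr\'{e}moli\`{e}re \cite{GL} proved that it is the only binary operation $\circ$ on $\EH$ which satisfies five conditions, called duality, unit, weak associativity, continuity and purity. Other characterizations have since been found. Westerbaan and Westerbaan \cite{WW} gave one for von Neumann algebras; see also \cite{Westerbaan}. They do not need continuity, but they assume that $B\mapsto A\circ B$ is a completely positive map which factors as a corner followed by a compression, a strong form of purity. Van de Wetering \cite{Wetering} gave three characterizations among the products which obey the axioms of \cite{GudderGreechie}. Modified products, with $A^{\half+is}$ in place of $A^{\half}$, were studied in \cite{LiuWu,ShenWu}.

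All these characterizations assume exact identities, whereas an experiment can only confirm an identity within some tolerance. One would like to know that a small violation of the conditions allows only a small departure from the standard product, with a bound which does not deteriorate as the system grows. This cannot be taken for granted. For the related theorem of Wigner, Cuesta and Wolf \cite{CuestaWolf} showed that maps which almost preserve transition probabilities can be far from all linear maps in large dimension. Robust statements about state changes are known in self-testing \cite{Miklin,Saha}, where particular instruments are certified from particular correlations. We know of no such statement for the axioms of the sequential product.

\bigskip We measure the departure of a binary operation $\circ$ on $\EH$ from the standard product by:
\begin{equation*}
\Delta(\circ)=\sup_{A,B\in\EH}\bigl\Vert A\circ B-A^{\half}BA^{\half}\bigr\Vert .
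\end{equation*}
This is the largest possible discrepancy between the probabilities which the two products predict. It never exceeds $1$. Our main result, Theorem \ref{Main}, states that if duality, unit, weak associativity and purity hold within $\eps$, then:
\begin{equation*}
\Delta(\circ)\leq 20\eps .
\end{equation*}
The Hilbert space is arbitrary, and $\circ$ is not assumed to be continuous, measurable or additive in either variable. The linear rate is optimal, though we do not claim that the constant $20$ is. The case $\eps=0$ contains the theorem of \cite{GL}. The proof in \cite{GL} rests on Davies' classification of pure positive linear maps \cite{Davies}, which does not apply when $\eps>0$. We replace it by an inequality which involves only two pure states at a time.

We then find all the subsets of the five conditions which characterize the standard product (Theorem \ref{Exact}). Duality, unit and purity are indispensable, and either one of the other two conditions completes them. In particular, weak associativity, which is used in both \cite{GL} and \cite{WW}, can be deleted from the theorem of \cite{GL}. The two minimal systems are logically equivalent, but they respond to errors very differently. With continuity in place of weak associativity, the worst value of $\Delta(\circ)$ in dimension $n$ has exact order $\min(1,\sqrt{n\eps})$, and in infinite dimension it equals $1$ for every $\eps>0$ (Theorem \ref{Dimension}).

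\section{Physical Motivations}

This section states the conditions of \cite[Definition 3.1]{GL} with a tolerance $\eps\geq 0$ and explains what the tolerance measures. The original conditions are the case $\eps=0$. By a \emph{product} we mean an arbitrary map $\circ:\EH\times\EH\to\EH$.

Inner products are linear in the second variable. We write $xy^{\ast}$ for the operator $z\mapsto\langle y,z\rangle x$, and $P_{x}=xx^{\ast}$ when $\Vert x\Vert=1$. The trace norm is denoted by $\Vert\cdot\Vert_{1}$. If $Z$ is a self-adjoint trace-class operator with positive and negative parts $Z_{\pm}$, then:
\begin{equation}
\sup_{B\in\EH}|\Tr(ZB)|=\max(\Tr Z_{+},\Tr Z_{-})\geq\tfrac{1}{2}\Vert Z\Vert_{1}.  \label{Test}
\end{equation}

\bigskip A state $\rho$ is also an effect, and $A\circ\rho$ is interpreted as the unnormalized state left by the outcome $A$. The probability of observing $A$ and then $B$ can therefore be computed either by updating the state or by updating the second effect. We ask that the two answers differ by at most $\eps$.

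\begin{condition}
\label{Duality}\emph{(Duality)} For all $A,B\in\EH$ and $\rho\in\St$, the operator $A\circ\rho$ is trace-class and:
\begin{equation*}
\left|\Tr((A\circ\rho)B)-\Tr(\rho(A\circ B))\right|\leq\eps .
\end{equation*}
\end{condition}

Next, inserting the trivial measurement before or after $A$ should move the probability of $A$ by at most $\eps$. This allows for a slightly miscalibrated apparatus.

\begin{condition}
\label{Unit}\emph{(Unit)} For all $A\in\EH$ we have $\Vert A\circ I-A\Vert\leq\eps$ and $\Vert I\circ A-A\Vert\leq\eps$.
\end{condition}

Taking $B=I$ in Condition (\ref{Duality}) and using Condition (\ref{Unit}), we get for every unit vector $x$:
\begin{equation}
\left|\Tr(A\circ P_{x})-\langle x,Ax\rangle\right|\leq 2\eps .  \label{Trace}
\end{equation}

Two passages through the filter $A$ should be hard to tell apart from one passage through the filter $A^{2}$, whatever is measured afterwards.

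\begin{condition}
\label{Assoc}\emph{(Weak associativity)} For all $A,B\in\EH$ we have:
\begin{equation*}
\Vert A\circ(A\circ B)-A^{2}\circ B\Vert\leq\eps .
\end{equation*}
\end{condition}

The fourth condition is qualitative, and we keep it unchanged.

\begin{condition}
\label{Continuity}\emph{(Continuity)} For each $B\in\EH$, the map $A\mapsto A\circ B$ is continuous for the strong operator topology.
\end{condition}

Last, a filter should add little noise to a pure state. We bound the total weight of the output outside its leading eigenvector. The output is not normalized, so a rare outcome is allowed to leave a very mixed state.

\begin{condition}
\label{Purity}\emph{(Purity)} For all $A\in\EH$ and all pure states $P$ we have:
\begin{equation*}
\Tr(A\circ P)-\Vert A\circ P\Vert\leq\eps .
\end{equation*}
\end{condition}

\bigskip Exact duality makes $B\mapsto A\circ B$ affine \cite[Lemma 2.1]{GL}. We record a substitute for this fact, to be used in Sections 4 and 5. Let $\Fs$ be the real vector space of self-adjoint operators of finite rank. For each $X\in\Fs$, fix a decomposition $X=\sum\xi_{i}P_{i}$ into mutually orthogonal pure states, with the same $P_{i}$ for all nonzero real multiples of $X$. Assume Condition (\ref{Purity}). For a pure state $P$, choose a unit eigenvector $u$ of $A\circ P$ for its largest eigenvalue, and set $\Lambda_{A}(P)=\Vert A\circ P\Vert P_{u}$. Then:
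\begin{equation}
\Vert A\circ P-\Lambda_{A}(P)\Vert_{1}\leq\eps .  \label{Top}
\end{equation}
We extend $\Lambda_{A}$ to $\Fs$ by $\Lambda_{A}(X)=\sum\xi_{i}\Lambda_{A}(P_{i})$. This map commutes with real scalars, preserves positivity and does not increase rank.

\begin{lemma}
\label{Extension}Assume Conditions (\ref{Duality}), (\ref{Unit}) and (\ref{Purity}). For all $A,B\in\EH$, all $X,Y,X_{1},\ldots,X_{k}\in\Fs$ and all real $t_{1},\ldots,t_{k}$ we have:
\begin{enumerate}
\item[(a)] $|\Tr(\Lambda_{A}(X)B)-\Tr(X(A\circ B))|\leq 2\eps\Vert X\Vert_{1}$,
\item[(b)] $\Vert\Lambda_{A}(\sum t_{j}X_{j})-\sum t_{j}\Lambda_{A}(X_{j})\Vert_{1}\leq 8\eps\sum|t_{j}|\,\Vert X_{j}\Vert_{1}$,
\item[(c)] $|\Tr(\Lambda_{A}(X)Y)-\Tr(X\Lambda_{A}(Y))|\leq 3\eps\Vert X\Vert_{1}\Vert Y\Vert_{1}$,
\item[(d)] $\Vert\Lambda_{A}(X)\Vert_{1}\leq(\Vert A\Vert+2\eps)\Vert X\Vert_{1}$.
\end{enumerate}
\end{lemma}

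\begin{proof}
When $X$ and $Y$ are pure states, (a), (c) and (d) follow from Condition (\ref{Duality}), (\ref{Trace}) and (\ref{Top}). The general case follows by summation, since $\Vert X\Vert_{1}=\sum|\xi_{i}|$. Let $Z$ be the difference in (b). By (a), we have $|\Tr(ZB)|\leq 4\eps\sum|t_{j}|\,\Vert X_{j}\Vert_{1}$ for every effect $B$, and (\ref{Test}) gives (b).
\end{proof}

\section{The Stability Theorem}

We leave continuity out of our definition.

\begin{definition}
An $\eps$-sequential product on $\EH$ is a product which satisfies Conditions (\ref{Duality}), (\ref{Unit}), (\ref{Assoc}) and (\ref{Purity}) with tolerance $\eps$.
\end{definition}

Every small perturbation of the standard product is an example.

\begin{proposition}
\label{Sufficient}Suppose that $\Delta(\circ)\leq\delta$ and that $\Vert A\circ\rho-A^{\half}\rho A^{\half}\Vert_{1}\leq\delta$ for all $A\in\EH$ and $\rho\in\St$. Then $\circ$ is a $3\delta$-sequential product.
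\end{proposition}

\begin{proof}
The standard product satisfies the conditions exactly and is contractive in its second variable. Each inequality to be checked contains at most three occurrences of $\circ$. Replacing them by the standard product, outermost first, costs at most $\delta$ each.
\end{proof}

The converse rests on the following lemma. It says that the outputs for two pure states overlap at least as much as they do for the standard product, up to an error linear in $\eps$. The proof tests the two outputs with Helstrom's optimal measurement \cite{Helstrom}. Its second half is related to the bound on trace distance by overlap and purity in \cite{Puchala}.

\begin{lemma}
\label{Overlap}Assume Conditions (\ref{Duality}), (\ref{Unit}) and (\ref{Purity}). For all $A\in\EH$ and all unit vectors $x,y$ we have:
\begin{equation*}
|\langle x,Ay\rangle|^{2}\leq\Tr\left((A\circ P_{x})(A\circ P_{y})\right)+14\Vert A\Vert\eps+16\eps^{2}.
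\end{equation*}
\end{lemma}

\begin{proof}
Set $S=A\circ P_{x}$ and $T=A\circ P_{y}$, and let:
\begin{equation*}
s=\Tr S+\Tr T,\qquad d_{\pm}=\Tr(S-T)_{\pm},\qquad d=d_{+}+d_{-}.
\end{equation*}
Let $Q$ be the support projection of $(S-T)_{+}$ and let $Q'=I-Q$. Since $\Tr S-\Tr T=d_{+}-d_{-}$, we have:
\begin{equation*}
\Tr(SQ)+\Tr(TQ')=\frac{s+d}{2},\qquad\Tr(TQ)+\Tr(SQ')=\frac{s-d}{2}.
\end{equation*}
The operators $F=A\circ Q$ and $F'=A\circ Q'$ are positive. Put $q=|\langle x,(F+F')y\rangle|$. Two applications of the Cauchy--Schwarz inequality, followed by Condition (\ref{Duality}), give:
\begin{align}
q^{2}&\leq\left(\langle x,Fx\rangle^{\half}\langle y,Fy\rangle^{\half}+\langle y,F'y\rangle^{\half}\langle x,F'x\rangle^{\half}\right)^{2}\notag\\
&\leq\left(\langle x,Fx\rangle+\langle y,F'y\rangle\right)\left(\langle y,Fy\rangle+\langle x,F'x\rangle\right)\notag\\
&\leq\frac{s^{2}-d^{2}}{4}+2\eps s+4\eps^{2}.  \label{First}
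\end{align}

We now use purity. We have:
\begin{equation*}
d^{2}+(\Tr S-\Tr T)^{2}=2(d_{+}^{2}+d_{-}^{2})\geq 2\Tr\left((S-T)^{2}\right).
\end{equation*}
By Condition (\ref{Purity}), $(\Tr S)^{2}-\Tr(S^{2})\leq(\Tr S)^{2}-\Vert S\Vert^{2}\leq 2\eps\Tr S$, and likewise for $T$. Therefore:
\begin{align}
s^{2}-d^{2}&\leq 2\left((\Tr S)^{2}-\Tr(S^{2})\right)+2\left((\Tr T)^{2}-\Tr(T^{2})\right)+4\Tr(ST)\notag\\
&\leq 4\eps s+4\Tr(ST).  \label{Second}
\end{align}
By (\ref{Trace}) we have $s\leq 2\Vert A\Vert+4\eps$, so (\ref{First}) and (\ref{Second}) yield:
\begin{equation*}
q^{2}\leq\Tr(ST)+6\Vert A\Vert\eps+16\eps^{2}.
\end{equation*}

For every unit vector $z$, the number $\langle z,(F+F')z\rangle$ is within $2\eps$ of $\Tr(A\circ P_{z})$ by Condition (\ref{Duality}). Hence $\Vert F+F'-A\Vert\leq 4\eps$ by (\ref{Trace}). With $p=|\langle x,Ay\rangle|$ we conclude that $p^{2}\leq q^{2}+2p(p-q)\leq q^{2}+8\Vert A\Vert\eps$.
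\end{proof}

\bigskip We can now prove our main result. As in \cite{GL}, weak associativity enters through the square root of $A$.

\begin{theorem}
\label{Main}Let $\circ$ be an $\eps$-sequential product on $\EH$. Then for all $A,B\in\EH$ and $\rho\in\St$ we have:
\begin{equation*}
\bigl\Vert A\circ B-A^{\half}BA^{\half}\bigr\Vert\leq 20\eps\quad\text{and}\quad\bigl\Vert A\circ\rho-A^{\half}\rho A^{\half}\bigr\Vert_{1}\leq 42\eps .
\end{equation*}
\end{theorem}

\begin{proof}
The second estimate follows from the first by Condition (\ref{Duality}) and (\ref{Test}). For the first we may assume that $\eps\leq\frac{1}{20}$.

Let $R=A^{\half}$, fix a unit vector $x$, and set $Z=RP_{x}R-A\circ P_{x}$. For every unit vector $y$, Condition (\ref{Assoc}), Condition (\ref{Duality}) and Lemma \ref{Overlap} give in turn:
\begin{align*}
\langle y,(A\circ P_{x})y\rangle&\geq\langle y,(R\circ(R\circ P_{x}))y\rangle-\eps\\
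&\geq\Tr\left((R\circ P_{y})(R\circ P_{x})\right)-2\eps\\
&\geq|\langle y,Rx\rangle|^{2}-\kappa,
\end{align*}
where $\kappa=16\eps+16\eps^{2}$. Thus $Z\leq\kappa I$. Moreover $\langle y,Zy\rangle\leq 0$ whenever $y\perp Rx$, so $Z_{+}$ has rank at most one. It follows that $\Tr Z_{+}\leq\kappa$. By (\ref{Trace}) we have $|\Tr Z|\leq 2\eps$, whence $\Tr Z_{-}\leq\kappa+2\eps$. Now Condition (\ref{Duality}) and (\ref{Test}) give:
\begin{equation*}
\left|\langle x,(RBR-A\circ B)x\rangle\right|\leq|\Tr(ZB)|+\eps\leq 19\eps+16\eps^{2}\leq 20\eps .
\end{equation*}
Since $x$ is arbitrary and $RBR-A\circ B$ is self-adjoint, the proof is complete.
\end{proof}

The inequality $\Vert I\circ A-A\Vert\leq\eps$ was not used. The rate cannot be improved: for $\eps\leq 1$, the product $(1-\eps)A^{\half}BA^{\half}$ is $\eps$-sequential and has $\Delta(\circ)=\eps$. More generally, Proposition \ref{Sufficient} and Theorem \ref{Main} show that, for every product, the least admissible tolerance is comparable to the distance from the standard product on effects and states.

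\bigskip When the apparatus is described by a completely positive map, the linear rate persists for inputs entangled with an arbitrary second system. The relevant norm is then the completely bounded norm $\Vert\cdot\Vert_{cb}$. We use Stinespring's theorem and the equality $\Vert\Phi\Vert_{cb}=\Vert\Phi(I)\Vert$ for completely positive $\Phi$ \cite{Paulsen}.

\begin{corollary}
Let $\circ$ be an $\eps$-sequential product and let $A\in\EH$. Suppose that $B\mapsto A\circ B$ extends to a completely positive linear map $\Phi$ on the bounded operators, and let $L(X)=A^{\half}XA^{\half}$. Then $\Vert\Phi-L\Vert_{cb}\leq 2000\eps$.
\end{corollary}

\begin{proof}
Let $R=A^{\half}$, $r=\Vert R\Vert$ and $\delta=80\eps$. Every contraction has the form $B_{1}-B_{2}+iB_{3}-iB_{4}$ with effects $B_{j}$, so $\Vert\Phi-L\Vert\leq\delta$. If $r^{2}\leq 4\delta$, then $\Vert\Phi\Vert_{cb}+\Vert L\Vert_{cb}\leq 9\delta$ and we are done.

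Otherwise choose a unit vector $e$ with $c=\langle e,Re\rangle\geq r/\sqrt{2}$, and let $m=\langle e,\Phi(P_{e})e\rangle$. Then $|m-c^{2}|\leq\delta$, so $m\geq r^{2}/4$. Write $\Phi(X)=V^{\ast}\pi(X)V$ with $\pi$ a representation. The map $Wx=m^{-\half}\pi(xe^{\ast})Ve$ is an isometry and $\pi(X)W=WX$, so the projection $WW^{\ast}$ commutes with $\pi$. With $K=V^{\ast}W$, the map
\begin{equation*}
\Phi'(X)=\Phi(X)-KXK^{\ast}=V^{\ast}\pi(X)(I-WW^{\ast})V
\end{equation*}
is therefore completely positive. Since $Kx=m^{-\half}\Phi(xe^{\ast})e$ and $L(xe^{\ast})e=cRx$, we have:
\begin{equation*}
\Vert K-R\Vert\leq\delta m^{-\half}+r\,|cm^{-\half}-1|\leq 4\delta/r\leq r.
\end{equation*}
Hence $X\mapsto KXK^{\ast}$ is within $12\delta$ of $L$ in the completely bounded norm, and $\Vert\Phi'\Vert_{cb}=\Vert\Phi'(I)\Vert\leq 13\delta$. Thus $\Vert\Phi-L\Vert_{cb}\leq 25\delta$.
\end{proof}

\section{The Characterization Theorem}

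In this section $\eps=0$. We determine which of the five conditions are needed.

\begin{theorem}
\label{Exact}A subset of Conditions 1--5 forces $A\circ B=A^{\half}BA^{\half}$ for all $A,B\in\EH$ if and only if it contains duality, unit, purity, and at least one of weak associativity and continuity.
\end{theorem}

\begin{proof}
Theorem \ref{Main} shows that Conditions 1, 2, 3 and 5 suffice. Let us assume Conditions 1, 2, 4 and 5 instead. By Lemma \ref{Extension}, the map $\Lambda_{A}$ is linear on $\Fs$ and symmetric for the inner product $\Tr(XY)$. Also $\Lambda_{A}(P)=A\circ P$ for every pure state $P$.

Let $A$ be invertible, let $x$ be a unit vector and let $T=\Lambda_{A}^{2}(P_{x})$. By Lemma \ref{Overlap}, for all unit vectors $y$:
\begin{equation*}
\langle y,Ty\rangle=\Tr\left((A\circ P_{x})(A\circ P_{y})\right)\geq|\langle y,Ax\rangle|^{2}.
\end{equation*}
Equality holds for $y=x$, because $A\circ P_{x}$ has rank one and trace $\langle x,Ax\rangle>0$. Since $T$ has rank at most one and dominates $AP_{x}A$, it is a multiple of $AP_{x}A$, and the multiple is $1$. By linearity:
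\begin{equation}
\Lambda_{A}^{2}(X)=AXA\quad\text{for all }X\in\Fs.  \label{Square}
\end{equation}

Let $\Ls$ be a finite-dimensional subspace with projection $\Pi$, and let $\Fs_{\Ls}=\Pi\Fs\Pi$. Suppose for now that $A$ commutes with $\Pi$, that $A\geq m$ on $\Ls$ and that $A=c$ on $\Ls^{\perp}$, where $m>0$ and $0<c<m^{2}$. The space $\Fs_{\Ls}$ is spanned by operators $X$ with $AXA=\nu X$ for some $\nu\geq m^{2}$. For such an $X$, (\ref{Square}) shows that $Y=\Lambda_{A}(X)$ satisfies $AYA=\nu Y$. Hence $\nu\Vert(I-\Pi)Y\Vert\leq c\Vert(I-\Pi)Y\Vert$, and so $Y\in\Fs_{\Ls}$. Thus $\Lambda_{A}$ leaves $\Fs_{\Ls}$ invariant.

The same argument applies to $A^{t}$ for $0<t\leq 1$, and $\Lambda_{I}$ is the identity. By Condition (\ref{Continuity}) and (\ref{Square}), the restrictions of $\Lambda_{A^{t}}$ to $\Fs_{\Ls}$ form a continuous path of invertible symmetric operators which starts at the identity. They are therefore all positive definite. Since positive square roots are unique, (\ref{Square}) gives $\Lambda_{A}(X)=A^{\half}XA^{\half}$ on $\Fs_{\Ls}$.

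Now let $A$ be any effect and $x$ any unit vector. What we proved applies to the effects
\begin{equation*}
(1-m)\Pi A\Pi+m\Pi+\tfrac{1}{2}m^{2}(I-\Pi),\qquad 0<m<1,\quad x\in\Ls.
\end{equation*}
These converge strongly to $A$ as $\Ls$ increases and $m\to 0$. Condition (\ref{Continuity}) and the strong continuity of the square root on $\EH$ give $A\circ P_{x}=A^{\half}P_{x}A^{\half}$. By duality, $A\circ B=A^{\half}BA^{\half}$ for all $B$.

\medskip For the converse we need four nonstandard products. The product $A\circ B=0$ satisfies every condition except the unit condition. Next, fix a self-adjoint unitary $U\neq\pm I$ and change the standard product only at $A=\half I$, where we set $A\circ B=\half UBU$. This product satisfies Conditions 1, 2 and 5.

For the other two, let $f_{s}(t)=t^{\half+is}$ for real $s$ and $0<t\leq 1$, let $f_{s}(0)=0$, and consider the products $A\circ_{s}B=f_{s}(A)Bf_{-s}(A)$ of Liu and Wu \cite{LiuWu}. Each $f_{s}$ is continuous, so $\circ_{s}$ satisfies Conditions 2, 4 and 5. Moreover:
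\begin{equation}
\begin{split}
A\circ_{s}(A\circ_{s'}B)&=A^{2}\circ_{(s+s')/2}B,\\
\Tr((A\circ_{s}\rho)B)&=\Tr(\rho(A\circ_{-s}B)).
\end{split}  \label{Twist}
\end{equation}
Thus $\circ_{1}$ satisfies Conditions 2--5. Finally, define:
\begin{equation*}
A\diamond B=\int_{\mathbb{R}}(A\circ_{s}B)\,\frac{ds}{\pi(1+s^{2})}.
\end{equation*}
The Cauchy distribution is symmetric, and the mean of two independent Cauchy variables has the same distribution. So $\diamond$ satisfies Conditions 1, 2 and 3 by (\ref{Twist}). As $s\mapsto f_{s}$ is continuous for the supremum norm, the integral is a norm limit of finite sums, uniformly in $A$. This gives Condition 4. Between eigenvectors of $A$ with distinct eigenvalues $\lambda,\lambda'>0$, the products $\circ_{1}$ and $\diamond$ multiply the matrix element of $A^{\half}BA^{\half}$ by $(\lambda/\lambda')^{i}$ and $e^{-|\log\lambda-\log\lambda'|}$ respectively. Neither product is standard.
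\end{proof}

\section{The Instability Theorem}

We now allow errors in the second minimal system. Let $\omega(\Hs,\eps)$ be the supremum of $\Delta(\circ)$ over all products which satisfy Condition (\ref{Continuity}) and satisfy Conditions (\ref{Duality}), (\ref{Unit}) and (\ref{Purity}) with tolerance $\eps$.

We begin with an example. An approximate square root of $A$ can change sign at an eigenvalue near zero, and the wrong sign can then be passed up a ladder of closely spaced eigenvalues.

\begin{proposition}
\label{Ladder}Let $0<\eps\leq 1$ and let $k$ be an integer with $1\leq k<\dim\Hs$. There is a product which satisfies duality, continuity and purity exactly, satisfies the unit condition with tolerance $\eps$, and has $\Delta(\circ)\geq\min(1,\half\sqrt{k\eps})$.
\end{proposition}

\begin{proof}
Choose orthonormal vectors $e_{1},\ldots,e_{k},f$. Set $h=\min(\eps/4,1/k)$ and $r_{j}=\sqrt{jh}$, and let $\Pi=\sum P_{e_{j}}$ and $R=\sum r_{j}P_{e_{j}}$. We deform $R$ as follows. First move its entry $r_{1}$ linearly to $-r_{1}$. Then, for $j=1,\ldots,k-1$ in turn, move its block on the span of $e_{j}$ and $e_{j+1}$ through the stages:
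\begin{equation*}
\begin{pmatrix}-r_{j}&0\\0&r_{j+1}\end{pmatrix}\to
\begin{pmatrix}-r_{j}&0\\0&r_{j}\end{pmatrix}\to
\begin{pmatrix}r_{j}&0\\0&-r_{j}\end{pmatrix}\to
\begin{pmatrix}r_{j}&0\\0&-r_{j+1}\end{pmatrix}.
\end{equation*}
The first and last moves are linear, and the middle one is a conjugation by rotations. We obtain a continuous path of self-adjoint contractions $R_{s}=\Pi R_{s}\Pi$, $0\leq s\leq 1$, with:
\begin{equation*}
R_{0}=R,\qquad R_{1}=R-2r_{k}P_{e_{k}},\qquad\Vert R_{s}^{2}-R^{2}\Vert\leq h.
\end{equation*}

For $A\in\EH$ define:
\begin{equation*}
s(A)=\max\Bigl(0,\,1-\tfrac{16}{\eps}\bigl\Vert(A^{\half}-R)\Pi\bigr\Vert\Bigr),\qquad D_{A}=R_{s(A)}-R,
\end{equation*}
and let $G_{A}=A^{\half}+D_{A}$. Since $\Pi$ has finite rank, $s(A)$ and $G_{A}$ are strongly continuous in $A$. If $s(A)=0$ then $G_{A}^{2}=A$. Otherwise,
\begin{equation*}
G_{A}^{2}-A=(R_{s(A)}^{2}-R^{2})+(A^{\half}-R)D_{A}+D_{A}(A^{\half}-R)
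\end{equation*}
has norm at most $h+\eps/4\leq\eps/2$, because $D_{A}=\Pi D_{A}\Pi$ and $\Vert D_{A}\Vert\leq 2$. Let $K_{A}=\varphi(G_{A})$, where $\varphi(t)=\max(-1,\min(1,t))$. Then $K_{A}$ is a self-adjoint contraction which is strongly continuous in $A$. As $G_{A}^{2}\leq(1+\eps/2)I$, we have $\Vert K_{A}^{2}-A\Vert\leq\eps$. Also $K_{I}=I$, since $\Vert(I-R)\Pi\Vert=1-\sqrt{h}\geq\half$.

The product $A\circ B=K_{A}BK_{A}$ thus satisfies the stated conditions. Take $A=R^{2}+I-\Pi$, so that $K_{A}=R_{1}+I-\Pi$, and let $B$ be the projection onto $e_{k}+f$. Then $\langle f,(A\circ B-A^{\half}BA^{\half})e_{k}\rangle=-r_{k}$, so $\Delta(\circ)\geq\sqrt{kh}$.
\end{proof}

\bigskip We shall show that this example is the worst possible, up to a constant. Since our maps are neither linear nor continuous in the second variable, we need an approximate form of Rayleigh's principle.

\begin{lemma}
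\label{Rayleigh}Let $\Ks$ be a nonzero real Hilbert space with inner product $(\cdot|\cdot)$, and let $\eta>0$. Let $U:\Ks\to\Ks$ commute with real scalars and be bounded on the unit ball. Suppose that, for all vectors and all finite real combinations:
\begin{align*}
\bigl\Vert U\bigl(\textstyle\sum t_{j}x_{j}\bigr)-\sum t_{j}Ux_{j}\bigr\Vert&\leq\eta\textstyle\sum|t_{j}|\,\Vert x_{j}\Vert,\\
|(x|Uy)-(Ux|y)|&\leq\eta\Vert x\Vert\,\Vert y\Vert .
\end{align*}
Let $\mu=\inf_{\Vert x\Vert=1}(x|Ux)$. Then $\Vert Ux-\mu x\Vert\leq 14\eta$ for some unit vector $x$.
\end{lemma}

\begin{proof}
Replacing $U$ by $U-\mu$, we may assume that $\mu=0$. Suppose that $\Vert Uz\Vert>14\eta$ for all unit vectors $z$. Then $\sup_{\Vert y\Vert\leq 1}(z|Uy)\geq 13\eta$ for all such $z$. By the separation theorem, the closed convex hull of $\{Uy:\Vert y\Vert\leq 1\}$ contains the ball of radius $13\eta$ about $0$. Choose a unit vector $x$ with $(x|Ux)\leq\eta$. Approximating $13\eta x$ by a convex combination and using the first hypothesis, we find $y$ with $\Vert y\Vert\leq 1$ and $\Vert Uy-13\eta x\Vert\leq 2\eta$. Then:
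\begin{align*}
0\leq(x-y|U(x-y))&\leq(x|Ux)-2(x|Uy)+(y|Uy)+5\eta\\
&\leq\eta-22\eta+15\eta+5\eta<0,
\end{align*}
which is absurd.
\end{proof}

For the next lemma, let $\Hs$ be finite-dimensional and assume Conditions (\ref{Duality}), (\ref{Unit}) and (\ref{Purity}) with $\eps>0$. We write $O(t)$ for a scalar, vector or operator whose norm is at most an absolute constant times $t$. In particular, the constant does not depend on the dimension.

Fix an effect $A$ with $a=\Vert A\Vert\geq\eps$ and a unit vector $e$ with $Ae=ae$. We rescale by setting:
\begin{equation*}
N=A/a,\qquad\Psi=\Lambda_{A}/a,\qquad\eta=\eps/a\leq 1.
\end{equation*}
As in Bargmann's proof of Wigner's theorem \cite{Bargmann}, we use $e$ as a reference vector to pass from states to vectors. Regard $\Ks=e^{\perp}$ as a real Hilbert space with $(x|y)=\operatorname{Re}\langle x,y\rangle$, and let $\Pi=I-P_{e}$. For $x\in\Ks$ define:
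\begin{equation*}
J(x)=xe^{\ast}+ex^{\ast},\qquad Vx=\Pi\,\Psi(J(x))\,e.
\end{equation*}
Then $\Vert J(x)\Vert_{1}=2\Vert x\Vert$ and $\Tr(J(y)\Psi(J(x)))=2(y|Vx)$. By Lemma \ref{Extension}, we have $Vx=O(\Vert x\Vert)$, and $V$ satisfies the hypotheses of Lemma \ref{Rayleigh} with $16\eta$ in place of $\eta$. For the standard product, $V$ is the restriction of $N^{\half}$ to $\Ks$. Finally, put:
\begin{equation*}
\delta=\Vert\Psi(P_{e})-P_{e}\Vert,\qquad\mu=\inf_{x\in\Ks,\ \Vert x\Vert=1}(x|Vx),
\end{equation*}
and let $\theta=\eta+\delta$ and $\mu_{-}=\max(-\mu,0)$. These four numbers are $O(1)$.

\begin{lemma}
\label{Local}With this notation:
\begin{enumerate}
\item[(i)] if $\mu\geq-\half$, then $\delta=O(\eta+\delta^{2})$,
\item[(ii)] the distance from $\mu^{2}$ to the spectrum of $N$ is $O(\theta)$,
\item[(iii)] $A\circ B-A^{\half}BA^{\half}=O\bigl(a(\mu_{-}+\sqrt{\theta})\bigr)$ for all $B\in\EH$.
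\end{enumerate}
\end{lemma}

\begin{proof}
All the arguments and values of $\Psi$ below have rank bounded by an absolute constant, so their operator and trace norms are comparable. On such operators of norm $O(1)$, Lemma \ref{Extension} says that $\Psi$ is linear and symmetric up to $O(\eta)$, and that $\Psi(X)-\Psi(X')=O(\Vert X-X'\Vert+\eta)$. Also $\Tr\Psi(P_{x})=\langle x,Nx\rangle+O(\eta)$. We shall repeatedly use the identity
\begin{equation}
\langle x,Tx\rangle\,T=(Tx)(Tx)^{\ast},  \label{RankOne}
\end{equation}
which holds for every vector $x$ and every positive $T$ of rank at most one.

We first show that, for unit vectors $x$:
\begin{equation}
\Psi(\Psi(P_{x}))=NP_{x}N+O(\eta)\quad\text{whenever }\langle x,Nx\rangle\geq\tfrac{1}{2}.  \label{AlmostSquare}
\end{equation}
The operators $T=\Psi(\Psi(P_{x}))$ and $T'=NP_{x}N$ are positive of rank at most one. Let $E=T-T'$ and $\nu=\Vert E\Vert$. For unit vectors $y$ we have $\langle y,Ty\rangle=\Tr(\Psi(P_{x})\Psi(P_{y}))+O(\eta)$. By Lemma \ref{Overlap} and (\ref{Top}), it follows that $E+c\eta I\geq 0$ for an absolute constant $c$. Taking $y=x$ gives $\langle x,Ex\rangle=O(\eta)$, because $\Psi(P_{x})$ has rank at most one. Any positive operator $G$ satisfies $\Vert Gx\Vert^{2}\leq\Vert G\Vert\langle x,Gx\rangle$, and for $G=E+c\eta I$ this yields $Ex=O(\eta+\sqrt{\eta\nu})$. By (\ref{RankOne}):
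\begin{equation*}
\langle x,T'x\rangle E=(Tx)(Tx)^{\ast}-(T'x)(T'x)^{\ast}-\langle x,Ex\rangle T=O(\Vert Ex\Vert).
\end{equation*}
Since $\langle x,T'x\rangle\geq\frac{1}{4}$, we get $\nu=O(\eta+\sqrt{\eta\nu})$. Hence $\nu=O(\eta)$, which is (\ref{AlmostSquare}).

Next let $x\in\Ks$ be a unit vector, and set $Y=\Psi(J(x))$ and $Z=\Psi(P_{x})$. For $-1\leq s\leq 1$, the operator $\Psi((e+sx)(e+sx)^{\ast})$ is positive of rank at most one, and it is within $O(\theta)$ of $T_{s}=P_{e}+sY+s^{2}Z$. By (\ref{RankOne}), the expression $\langle e,T_{s}e\rangle T_{s}-T_{s}P_{e}T_{s}$ is $O(\theta)$ on $[-1,1]$. It is a polynomial in $s$ of degree at most four, so all its coefficients are $O(\theta)$. Those of $s$ and $s^{2}$ are:
\begin{equation*}
\Pi Y\Pi\qquad\text{and}\qquad\Pi Z\Pi+\langle e,Ye\rangle Y-YP_{e}Y.
\end{equation*}
By the approximate symmetry of $\Psi$ and the definition of $\delta$, both $\langle e,Ye\rangle$ and $\langle e,Ze\rangle$ are $O(\theta)$. As $Z$ is positive, $Ze=O(\sqrt{\theta})$. Therefore:
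\begin{equation}
\Psi(J(x))=J(Vx)+O(\theta),\qquad\Psi(P_{x})=(Vx)(Vx)^{\ast}+O(\sqrt{\theta}).  \label{Tangent}
\end{equation}
By homogeneity, the first relation holds for every $x\in\Ks$ of norm $O(1)$. For a unit vector $x\in\Ks$, the operator $J(x)$ is the difference of the projections onto $e+x$ and $e-x$, and (\ref{AlmostSquare}) applies to both. Hence $\Psi(\Psi(J(x)))=J(Nx)+O(\eta)$. Using the first relation in (\ref{Tangent}) twice, we obtain:
\begin{equation}
V(Vx)=Nx+O(\theta)\quad\text{for all unit vectors }x\in\Ks.  \label{VSquare}
\end{equation}

\medskip We now prove (i). Let $D=\Psi(P_{e})-P_{e}$ and $x=\Pi De$, so that $\Vert x\Vert\leq\delta$. Identity (\ref{RankOne}) for $\Psi(P_{e})$ and $e$ gives $(1+\langle e,De\rangle)\Pi D\Pi=xx^{\ast}$, so $\Pi D\Pi=O(\delta^{2})$. Since $\Tr D=O(\eta)$, we deduce that $D=J(x)+O(\eta+\delta^{2})$. By (\ref{AlmostSquare}) we have $\Psi(D)=-D+O(\eta)$, and so $Vx=-x+O(\eta+\delta^{2})$. If $\mu\geq-\half$, then:
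\begin{equation*}
-\tfrac{1}{2}\Vert x\Vert^{2}\leq(x|Vx)=-\Vert x\Vert^{2}+O(\eta+\delta^{2})\Vert x\Vert .
\end{equation*}
Thus $x$, and with it $D$, is $O(\eta+\delta^{2})$.

For (ii), Lemma \ref{Rayleigh} provides a unit vector $x\in\Ks$ with $Vx=\mu x+O(\eta)$. Then $V(Vx)=\mu^{2}x+O(\eta)$, and (\ref{VSquare}) gives $Nx-\mu^{2}x=O(\theta)$.

For (iii) we adapt the eigenvector argument of Powers and St\o rmer \cite{PS}. Let $W=V-N^{\half}$ on $\Ks$, and let $\sigma=\sup_{\Vert x\Vert=1}|(x|Wx)|$. Lemma \ref{Rayleigh}, applied to $W$ or $-W$, gives a unit vector $x$ with $Wx=\lambda x+O(\eta)$, where $\lambda=\pm\sigma$. Let $p=(x|Vx)\geq-\mu_{-}$ and $q=(x|N^{\half}x)\geq 0$. Then $p-q=\lambda+O(\eta)$ and $p+q\geq|p-q|-2\mu_{-}$. By (\ref{VSquare}) and the approximate symmetry of $V$, the number
\begin{equation*}
\Vert Vx\Vert^{2}-\Vert N^{\half}x\Vert^{2}=(Wx|Vx+N^{\half}x)=\lambda(p+q)+O(\eta)
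\end{equation*}
is $O(\theta)$. Hence $\sigma(\sigma-2\mu_{-})\leq O(\theta)$, so $\sigma=O(\gamma)$ with $\gamma=\mu_{-}+\sqrt{\theta}$. For all unit vectors $y,z\in\Ks$ we have:
\begin{equation*}
4(y|Wz)=(y+z|W(y+z))-(y-z|W(y-z))+O(\eta),
\end{equation*}
and therefore $Wz=O(\gamma)$. By (\ref{Tangent}), the estimate $\Psi(X)=N^{\half}XN^{\half}+O(\gamma)$ now holds for $X=P_{e}$, $J(z)$ and $P_{z}$. Every pure state $P$ is a combination of these three operators with coefficients in $[0,1]$, for a suitable unit vector $z\in\Ks$. Thus $\Vert\Lambda_{A}(P)-A^{\half}PA^{\half}\Vert_{1}=O(a\gamma)$, and (iii) follows from Lemma \ref{Extension}(a).
\end{proof}

\bigskip It remains to use continuity to keep $\mu$ from becoming too negative.

\begin{theorem}
\label{Dimension}There is an absolute constant $C$ such that, if $0<\eps\leq 1$ and $\dim\Hs=n<\infty$, then:
\begin{equation*}
\min\bigl(1,\sqrt{n\eps/8}\bigr)\leq\omega(\Hs,\eps)\leq\min\bigl(1,C\sqrt{n\eps}\bigr).
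\end{equation*}
If $\Hs$ is infinite-dimensional, then $\omega(\Hs,\eps)=1$ for every $\eps>0$, although $\omega(\Hs,0)=0$.
\end{theorem}

\begin{proof}
The lower bounds follow from Proposition \ref{Ladder}, with $k=n-1$ or $k\geq 4/\eps$, and $\omega(\Hs,0)=0$ by Theorem \ref{Exact}. We prove the upper bound.

Let $C_{1}\geq 1$ be an absolute constant which is valid in parts (i) and (ii) of Lemma \ref{Local}. Fix a number $M\geq 144$ such that:
\begin{equation*}
M\geq 2C_{1}(2C_{1}+18)\qquad\text{and}\qquad M>36+C_{1}(1+2C_{1}).
\end{equation*}
Let $m=M\eps$, let $A,B\in\EH$ and let $a=\Vert A\Vert$. By Condition (\ref{Duality}) and (\ref{Trace}), both $A\circ B$ and $A^{\half}BA^{\half}$ lie between $0$ and $(a+3\eps)I$. If $a\leq 32nm$, their distance is thus $O(n\eps)$ and at most $1$, hence $O(\sqrt{n\eps})$. We assume from now on that $a>32nm$.

The $n$ intervals $((2j-1)m,(2j+1)m)$, $1\leq j\leq n$, are disjoint and lie below the eigenvalue $a$. One of them therefore misses the spectrum of $A$. Let $b$ be its midpoint, so that $2m\leq b\leq 2nm$.

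For $0\leq t\leq 1$ define $A_{t}=\max(A,t)$ by functional calculus. Then $A_{1}=I$ and $A_{0}=A$. A unit vector $e$ with $Ae=ae$ is an eigenvector of every $A_{t}$ for the eigenvalue $a_{t}=\Vert A_{t}\Vert=\max(a,t)$. Let $N_{t},\Psi_{t},\eta_{t},\delta_{t},\mu_{t}$ be the objects attached above to $A_{t}$ and $e$. Set $\beta_{t}=0$ for $t\geq m$ and $\beta_{t}=\sqrt{b/a}$ for $t<m$. Both $\eta_{t}$ and $\beta_{t}$ are nonincreasing in $t$, with $\eta_{t}\leq 1/M$ and $\beta_{t}\leq\frac{1}{4}$. Moreover:
\begin{equation}
\text{the distance from }\beta_{t}^{2}\text{ to the spectrum of }N_{t}\text{ is at least }M\eta_{t}.  \label{Gap}
\end{equation}
Indeed, if $t\geq m$ then $A_{t}\geq mI$. If $t<m$, then $a_{t}=a$ and every eigenvalue of $A_{t}$ is either $t$ or an eigenvalue of $A$.

The functions $\delta_{t}$ and $\mu_{t}$ need not be continuous, so we proceed in small steps. Choose a finite $\eps$-net of the pure states for the trace norm. By Condition (\ref{Continuity}), there is a partition of $[0,1]$ of mesh at most $\eps$ such that $\Vert A_{t}\circ P'-A_{t'}\circ P'\Vert_{1}\leq\eps$ for all consecutive points $t<t'$ and all $P'$ in the net. If $P$ is a pure state with $\Vert P-P'\Vert_{1}\leq\eps$, then $\Vert F\circ P-F\circ P'\Vert_{1}\leq 6\eps$ for every effect $F$, by Condition (\ref{Duality}) and (\ref{Test}). Together with (\ref{Top}), this gives $\Vert\Lambda_{A_{t}}(P)-\Lambda_{A_{t'}}(P)\Vert_{1}\leq 15\eps$ for all pure states $P$. Since $0\leq a_{t'}-a_{t}\leq\eps$, Lemma \ref{Extension}(d) then yields $\Vert\Psi_{t}(X)-\Psi_{t'}(X)\Vert_{1}\leq 18\eta_{t}\Vert X\Vert_{1}$ for all $X\in\Fs$. Consequently:
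\begin{equation}
|\delta_{t}-\delta_{t'}|\leq 18\eta_{t},\qquad|\mu_{t}-\mu_{t'}|\leq 36\eta_{t}.  \label{Jump}
\end{equation}

We claim that at every point $t$ of the partition:
\begin{equation}
\delta_{t}\leq 2C_{1}\eta_{t}\qquad\text{and}\qquad\mu_{t}\geq-\beta_{t}.  \label{Claim}
\end{equation}
By Condition (\ref{Unit}) and (\ref{Top}), $\Vert\Lambda_{I}(P)-P\Vert\leq 2\eps$ for all pure states $P$. So $\delta_{1}\leq 2\eps$ and $\mu_{1}\geq 1-4\eps\geq 0$, which is (\ref{Claim}) at $t=1$. Assume (\ref{Claim}) at $t'$ and let $t$ be the next point below. By (\ref{Jump}):
\begin{equation*}
\mu_{t}\geq-\beta_{t}-36\eta_{t}\geq-\frac{1}{2},\qquad\delta_{t}\leq(2C_{1}+18)\eta_{t}\leq\frac{1}{2C_{1}}.
\end{equation*}
Lemma \ref{Local}(i) gives $\delta_{t}\leq C_{1}\eta_{t}+\half\delta_{t}$, which is the first half of (\ref{Claim}). If we had $\mu_{t}<-\beta_{t}$, then $|\mu_{t}^{2}-\beta_{t}^{2}|\leq 36\eta_{t}$. Lemma \ref{Local}(ii) and (\ref{Gap}) would then give $M\leq 36+C_{1}(1+2C_{1})$, contrary to the choice of $M$. This proves the claim.

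At $t=0$ we thus have $\theta=O(\eps/a)$ and $\mu_{-}\leq\sqrt{b/a}$. By Lemma \ref{Local}(iii):
\begin{equation*}
A\circ B-A^{\half}BA^{\half}=O\bigl(\sqrt{ab}+\sqrt{a\eps}\bigr)=O\bigl(\sqrt{n\eps}\bigr).\qedhere
\end{equation*}
\end{proof}

\end{document}
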